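# A Short Proof of Greedy Optimality in the Two-User Markov-modeled Downlink with Randomly Delayed ARQ Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a base station that serves one of two users per slot over two-state Markov channels and learns the outcome of each transmission from a randomly delayed ARQ bit. Murugesan, Schniter and Shroff proved that the greedy policy maximizes the sum throughput of this system for every delay distribution. We give a short proof of their theorem, based on one observation: of two numbers drawn from a known two-element set, seeing either one is enough to point to a largest. It follows that the expected maximum of the two beliefs is the same under all policies. The proof does not compute the beliefs or the greedy decision, uses no backward induction, and treats positively and negatively correlated channels together. It also shows that only greedy policies are optimal, and it gives the two-user sum capacity in a few lines.

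## I. Introduction

Opportunistic scheduling [2] raises the throughput of a downlink by serving users while their channels are good. When the channels have memory, as in the ON-OFF Markov model [3], the acknowledgments of the Automatic Repeat reQuest (ARQ) protocol help to predict them. Each decision then affects both the present reward and the information available later. There is thus no general reason for the greedy policy, which serves the user most likely to be ON, to be optimal.

One line of work studies instantaneous feedback. Zhao, Krishnamachari and Liu [4] determined the structure of the greedy policy and used it to prove optimality for two identical channels. Ahmad et al. [5] extended this to any number of positively correlated channels. See [8] for a recent survey.

Murugesan, Schniter and Shroff [1] introduced random feedback delay. Their main theorem [1, Proposition 2] states that, with two users, the greedy policy remains optimal for every delay distribution. Their proof has four parts:

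1. Four inequalities are established for the belief evolution operator.
2. The greedy decision is identified from a seven-case table of beliefs.
3. Its expected reward is computed and found not to depend on earlier decisions.
4. A backward induction concludes.

Negatively correlated channels receive a second proof, which tracks the parity of the age of the feedback. The same plan of computation and induction is used for a related model in [7]. We know of no other proof for delayed feedback.

In this paper, we prove the theorem at full strength without calculating any belief held by the scheduler. Two ingredients come from earlier work. The idea that the greedy reward in a slot is unaffected by earlier decisions is from [1]. So is the comparison with a genie who sees both channels, which appears in the proof of the sum capacity formula [1, Proposition 7] and is the closest antecedent of our argument. We also recall a genie comparison in Liu and Zhao [6], for instantaneous feedback with all but one of the channels sensed.

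In those arguments, the greedy decisions are worked out first and then matched with the genie's. Taking that route with delayed feedback still requires parts 1 and 2 above, once for each sign of the correlation. Our contribution is to remove this work. We show only that the scheduler *can* name a user whom the genie ranks first, and the tower property of conditional expectation does the rest. No result of the cited papers is used in our proofs.

Section II sets up the problem. Section III proves the theorem and discusses its reach. Section IV derives the sum capacity, and Section V concludes.

## II. Problem Setup

### A. Channel Model

There are $N$ users with infinite backlogs. The channel of user $i$ in slot $t$ has state $S_t(i)\in\{0,1\}$, where $1$ means ON. The channels are independent Markov chains with common transition probabilities

$$
p=P\big(S_{t+1}(i)=1\mid S_t(i)=1\big),\qquad r=P\big(S_{t+1}(i)=1\mid S_t(i)=0\big).
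$$

The initial probabilities $\pi_1(i)=P(S_1(i)=1)$ are arbitrary, and we allow all $p,r\in[0,1]$. Let $T(x)=xp+(1-x)r$. A channel that is ON with probability $x$ is ON with probability $T^u(x)$ after $u$ further slots.

### B. Scheduling Problem

In slot $t$ the scheduler serves one user $a_t$ and earns $f_t=S_t(a_t)$. The bit $f_t$ is reported back with its time stamp and arrives at the end of slot $t+D_t$. Bits may therefore arrive out of order. The delays $D_t\in\{0,1,\ldots\}$ are i.i.d. copies of a variable $D$ with arbitrary distribution, and they are independent of the channels.

In [1], an i.i.d. delay $D(i,t)$ is attached to every user and slot, but only $D_t=D(a_t,t)$ is ever used. This is the same model. Indeed, $a_t$ is chosen independently of the slot-$t$ delays, so $D_t$ has the law of $D$ conditionally on all channel states and all earlier delays.

### C. Formal Problem Definition

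*Horizon:* Slots are numbered $1,\ldots,m$ in increasing time. (In [1] they are numbered backwards.)

*History, $H_t$:* The decisions made before slot $t$, together with the time-stamped bits that have arrived before slot $t$. If the scheduler randomizes, $H_t$ also includes its random seed, which is independent of the channels and delays.

*Scheduling policy:* Any rule that chooses each $a_t$ as a function of $H_t$.

*Belief value:* $\pi_t(i)=\mathrm E[S_t(i)\mid H_t]$.

*Performance metric:* The sum throughput $V_m/m$, where

$$
V_m=\sum_{t=1}^m \mathrm E\,S_t(a_t)=\sum_{t=1}^m \mathrm E\,\pi_t(a_t). \tag{1}
$$

**Remark:** These beliefs agree with the ones computed recursively in [1]. A given history occurs exactly when the delays and seed are consistent with it and each channel had the reported states in the reported slots. By independence, $\pi_t(i)=T^{t-j}(f_j)$ if $j$ is the latest slot reported by user $i$, and $\pi_t(i)=T^{t-1}(\pi_1(i))$ if there is none. The proof of Proposition 1 does not use this formula.

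## III. Greedy Policy: Optimality and Its Limits

### A. Optimality for Two Users

A policy is *greedy* if $\pi_t(a_t)=\max_i\pi_t(i)$ almost surely in every slot. Ties may be broken in any way. The "if" part of the following statement is [1, Proposition 2] when $p>r$, and [1, Corollary 3] when $p<r$.

**Proposition 1.** *Let $N=2$. For any $p,r$, initial beliefs, delay distribution and horizon, a policy maximizes the sum throughput if and only if it is greedy.*

*Proof.* Fix any policy and a slot $t$. Let $k$ be the latest slot whose bit has arrived before slot $t$, with $k=0$ if there is none. Consider a genie whose information $G$ consists of all the delays, the seed, and the states of *both* channels in slots $1,\ldots,k$. The index $k$ is a function of the delays, which are independent of the channels. By the Markov property, the genie's beliefs are therefore

$$
\gamma_t(i):=\mathrm E[S_t(i)\mid G]=
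\begin{cases}
T^{t-k}(S_k(i)), & k\ge 1,\\
T^{t-1}(\pi_1(i)), & k=0.
\end{cases}
\tag{2}
$$

The right side does not involve the policy. Hence neither does the number $g_t:=\mathrm E\max_i\gamma_t(i)$.

*Step 1: The genie knows what the scheduler knows.* Every bit received before slot $t$ concerns a slot no later than $k$. The genie can thus replay the scheduler's run up to slot $t$, so $H_t$ is a function of $G$. By the tower property,

$$
\pi_t(i)=\mathrm E[\gamma_t(i)\mid H_t].
$$

*Step 2: The scheduler can name a user $b$ with $\gamma_t(b)=\max_i\gamma_t(i)$.* It knows $k$ from the time stamps. If $k=0$, it knows both values in (2). If $k\ge1$, both values lie in the known set $\{T^{t-k}(0),T^{t-k}(1)\}$, and it knows one of them, namely $\gamma_t(a_k)=T^{t-k}(f_k)$. If this is the maximum of the set, take $b=a_k$. Otherwise it is the minimum, and we take $b$ to be the other user.

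Since $b$ is a function of $H_t$, the two steps give

$$
\max_i\pi_t(i)\;\le\;\mathrm E\big[\max_i\gamma_t(i)\,\big|\,H_t\big]\;=\;\mathrm E[\gamma_t(b)\mid H_t]\;=\;\pi_t(b)\;\le\;\max_i\pi_t(i). \tag{3}
$$

Equality holds throughout, so $\mathrm E\max_i\pi_t(i)=g_t$ under every policy. By (1),

$$
V_m=\sum_{t=1}^m g_t-\sum_{t=1}^m\mathrm E\big[\max_i\pi_t(i)-\pi_t(a_t)\big]. \tag{4}
$$

The first sum does not depend on the policy. The second is nonnegative, and it vanishes exactly for greedy policies. ∎

**Remarks:** The proof shows that a greedy policy maximizes the expected reward of each slot separately. It therefore also maximizes every discounted sum of rewards, and both the lower and upper limits of $V_m/m$. This gives the infinite-horizon result [1, Corollary 4].

Greedy scheduling is also the best continuation from any history. For $s\le t$, equation (3) gives

$$
\mathrm E\big[\max_i\pi_t(i)\mid H_s\big]=\mathrm E\big[\max_i\gamma_t(i)\mid H_s\big],
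$$

and the right side is unaffected by the decisions made from slot $s$ onward.

The proof used little of the model. In particular, the channels may be correlated with each other, and the feedback may be bursty or lost. We state this precisely.

**Corollary 2.** *Proposition 1 remains true under the following weaker assumptions.*

1. *The delay sequence $(D_t)$ takes values in $\{0,1,\ldots,\infty\}$, has any fixed joint law, and is independent of the channels.*
2. *The pairs $S_t=(S_t(1),S_t(2))\in\{0,1\}^2$ have any initial law and satisfy*
$$
\mathrm E[S_{t+1}(i)\mid S_1,\ldots,S_t]=T_t(S_t(i)),\qquad i=1,2,
$$
*where $T_t(x)=xp_t+(1-x)r_t$ for given $p_t,r_t\in[0,1]$.*

*Proof.* The maps $T_t$ are affine. Repeated conditioning therefore gives (2) with $T^{t-k}$ replaced by $T_{t-1}\circ\cdots\circ T_k$, and $T^{t-1}$ replaced by $T_{t-1}\circ\cdots\circ T_1$. The rest of the proof is unchanged. ∎

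### B. More Than Two Users

Step 2 fails when $N>2$, because ruling out one user leaves several candidates. The theorem fails as well, as shown in [1, Proposition 5]. For completeness, we give a short counterexample, which uses the same early switch to the second user as the one in [1].

**Proposition 3.** *Let $N\ge3$, $m\ge4$ and $D=1$. There exist $0<r<p<1$ and initial beliefs for which no greedy policy is optimal.*

*Proof outline:* For channels that never change, greedy scheduling tries the users in the order $1,1,2,2,3,3,\ldots$ until an acknowledgment arrives. Starting with $1,2,2,3,3,3$ instead is better when the first two beliefs are close. The advantage persists for slowly changing channels. The full proof is in the Appendix.

## IV. On the Downlink Sum Capacity

Let $N=2$ and $(p,r)\ne(1,0)$. Start both channels in steady state, so that each is ON with probability $p_s=r/(1-p+r)$. The sum capacity $C_{\rm sum}$ is the limit of the optimal value of $V_m/m$. In the *genie-aided system* of [1], each feedback message carries the states of both channels in its slot of origin. Define

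$$
w_l=P(D\le l)\prod_{d=0}^{l-1}P(D>d),\qquad l\ge0 .
$$

**Proposition 4.** *The original and genie-aided systems have the same sum capacity,*

$$
C_{\rm sum}=p_s+p_s(1-p_s)\sum_{l=0}^{\infty}|p-r|^{\,l+1}\,w_l, \tag{5}
$$

*and every greedy policy achieves it.*

*Proof.* The history of the genie-aided scheduler is also a function of $G$, so its expected reward in slot $t$ is at most $g_t$. By Proposition 1, a greedy scheduler earns $g_t$ from the ARQ bits alone. The two systems thus have the same optimal value $\sum_{t\le m} g_t$.

To evaluate $g_t$, use $T^u(x)=p_s+(p-r)^u(x-p_s)$ and $\max(x,y)=\frac12(x+y)+\frac12|x-y|$. In any slot the two channels differ with probability $2p_s(1-p_s)$. Hence (2) gives

$$
\mathrm E\big[\max_i\gamma_t(i)\mid k\big]=
\begin{cases}
p_s+p_s(1-p_s)|p-r|^{t-k}, & k\ge1,\\
p_s, & k=0.
\end{cases}
$$

For $0\le l\le t-2$, we have $k=t-1-l$ exactly when $D_{t-1-l}\le l$ and $D_{t-1-d}>d$ for all $0\le d<l$. This event has probability $w_l$. Therefore

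$$
g_t=p_s+p_s(1-p_s)\sum_{l=0}^{t-2}|p-r|^{\,l+1}w_l .
$$

The sequence $g_t$ converges to the right side of (5), and so do its averages. ∎

**Remark:** For $p>r$, equation (5) is the formula of [1, Proposition 7]. To see this, note that $\sum_l w_l=1$ and

$$
p_sT^l(p)+(1-p_s)p_s=p_s+p_s(1-p_s)(p-r)^{l+1}.
$$

## V. Conclusion

We gave a short proof that greedy scheduling is optimal in the two-user downlink with randomly delayed ARQ feedback. Whichever user was served, the freshest bit identifies a user that a genie would rank first. The scheduler therefore gains nothing from choosing which channel to observe, and by (4) its loss is exactly the sum of its expected one-slot losses. The same argument covers both signs of the channel correlation, dependent and time-varying channels, and any delay process independent of the channels.

## Appendix: Proof of Proposition 3

First take $p=1$ and $r=0$, so that the channels never change. Write $q_i=1-\pi_1(i)$, and choose

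$$
q_1=0.5,\qquad q_2=0.55,\qquad q_3=0.6,\qquad q_3<q_4<\cdots<q_N<1 .
$$

In slot $t$ the scheduler holds the bits of slots $1,\ldots,t-2$.

Given a list of users $\ell_1,\ell_2,\ldots$, consider the policy that follows the list until the first bit equal to $1$ arrives and then serves its sender forever. This policy fails in slot $t$ exactly when all users in the set

$$
B_t=\{\ell_1,\ldots,\ell_{t-2}\}\cup\{\ell_t\}
$$

are OFF. This has probability $\prod_{i\in B_t}q_i$.

A greedy policy serves the lowest-numbered user not known to be OFF until some user is known to be ON, and it succeeds in every slot after that. If all users are known to be OFF, its choice is immaterial. Every greedy policy therefore has the same value as the list $\ell_t=\min(\lceil t/2\rceil,N)$.

Now modify this list by setting $\ell_2=2$ and $\ell_4=3$. Only two of the sets $B_t$ change: $B_2$ goes from $\{1\}$ to $\{2\}$, and $B_4$ goes from $\{1,2\}$ to $\{1,2,3\}$. The value increases by

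$$
(q_1-q_2)+q_1q_2(1-q_3)=0.06>0 .
$$

So no greedy policy is optimal.

Finally, take $p=1-\varepsilon$ and $r=\varepsilon$. Suppose that some greedy policy is optimal for arbitrarily small $\varepsilon>0$. By fixing its seed, we may take it to be deterministic. There are finitely many deterministic policies over $m$ slots, so a single one is both greedy and optimal along a sequence $\varepsilon\to0$.

The value of every policy is continuous in $\varepsilon$. So are the beliefs at each history that has positive probability when $\varepsilon=0$. That policy is therefore greedy and optimal at $\varepsilon=0$, which is a contradiction. ∎

## References

[1] S. Murugesan, P. Schniter and N. B. Shroff, "Multiuser scheduling in a Markov-modeled downlink using randomly delayed ARQ feedback," arXiv:1002.3312, 2010.

[2] R. Knopp and P. A. Humblet, "Information capacity and power control in single-cell multiuser communications," *Proc. IEEE ICC*, 1995.

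[3] E. N. Gilbert, "Capacity of a burst-noise channel," *Bell System Technical Journal*, vol. 39, 1960.

[4] Q. Zhao, B. Krishnamachari and K. Liu, "On myopic sensing for multi-channel opportunistic access: Structure, optimality, and performance," *IEEE Trans. Wireless Communications*, 2008. arXiv:0712.0035.

[5] S. H. A. Ahmad, M. Liu, T. Javidi, Q. Zhao and B. Krishnamachari, "Optimality of myopic sensing in multichannel opportunistic access," *IEEE Trans. Information Theory*, 2009. arXiv:0811.0637.

[6] K. Liu and Q. Zhao, "Indexability of restless bandit problems and optimality of Whittle index for dynamic multichannel access," *IEEE Trans. Information Theory*, 2010. arXiv:0810.4658.

[7] S. Wang, S. Murugesan and J. Zhang, "Exploiting channel correlation and PU traffic memory for opportunistic spectrum scheduling," arXiv:1204.0776, 2012.

[8] J. Niño-Mora, "Markovian restless bandits and index policies: A review," arXiv:2601.13045.
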